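\documentclass[11pt,a4paper]{article}


\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcounter{eqclaim}
\newenvironment{claim}
{\refstepcounter{eqclaim}\begin{quote}(\theeqclaim)\ \itshape}
{\end{quote}}
\newcommand{\one}{\mathbf{1}}

\title{{\bf Recognizing box-perfect graphs is coNP-complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is box-perfect if the system formed by its clique inequalities
and the non-negativity constraints is box-totally dual integral.  In
1982 Cameron and Edmonds asked for a characterization of these graphs.
We prove that their recognition is coNP-complete, even for weakly
chordal graphs, so they have no good characterization unless
$\mathrm{NP}=\mathrm{coNP}$.  The proof also shows that it is coNP-hard
to decide whether all induced subgraphs of a graph satisfy the
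Greene--Kleitman min-max relation.
\end{abstract}

%%%%%%%%
\section{Introduction}

A graph $G$ is \emph{perfect} when each of its induced subgraphs can be
coloured with as few colours as its largest clique has vertices.  This
property can be read from the \emph{clique system} of $G$:
\[
x(Q)\le 1 \quad (Q \mbox{ a maximal clique of } G),\qquad
-x_v\le 0 \quad (v\in V(G)),
\]
where $x(Q)=\sum_{v\in Q}x_v$.  A rational system $Ax\le b$ is
\emph{totally dual integral} (TDI) if the dual of $\max\{wx: Ax\le b\}$
has an integral optimal solution whenever $w$ is integral and the
maximum is finite.  By results of Fulkerson, Lov\'asz and Chv\'atal
(see~\cite{chv}), $G$ is perfect if and only if its clique system is
TDI, and in that case the vertices of the polytope it defines are the
incidence vectors of the stable sets of $G$.  We call \emph{hole} an
induced cycle on five or more vertices, and \emph{antihole} its
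complement.  Perfect graphs are exactly those with neither an odd hole
nor an odd antihole~\cite{CRST}, and they can be recognized in
polynomial time~\cite{CCLSV}.

A system is \emph{box-TDI} if it is TDI after the addition of
$l\le x\le u$, for all rational vectors $l,u$.  Cameron and Edmonds
(see~\cite{cam82,cam89}) called a graph \emph{box-perfect} if its clique
system is box-TDI, and posed the problem of characterizing such graphs.
Every box-perfect graph is perfect, as one sees by taking bounds that
are never attained.  The leading examples are the transitively
orientable graphs and their complements~\cite{cam89}.  For the former,
box-perfection is a weighted form of the theorem of Greene and
Kleitman~\cite{GK}.

Ding, Zang and Zhao~\cite{DZZ} proved that parity graphs are
box-perfect.  They also showed that a split graph is box-perfect exactly
when its clique matrix is totally unimodular, which can be tested in
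polynomial time~\cite{sey}.  Chervet, Grappe and Robert~\cite{CGR}
described box-TDI polyhedra in terms of their faces, and Chervet and
Grappe~\cite{CG} determined when a graph and its complement are both
box-perfect.  It is coNP-hard to recognize general box-TDI
systems~\cite{DFZ} and box-TDI polyhedra~\cite{CGLPW}.  These results do
not decide the case of clique systems: total dual integrality, too, is
hard to test in general~\cite{DFZ}, and yet it can be tested in
polynomial time for clique systems.  As far as we know, the complexity
of recognizing box-perfect graphs has remained open.

A graph with no hole and no antihole is \emph{weakly chordal}, and such
graphs are perfect~\cite{hay}.  Our main result is the following.

\begin{theorem}\label{main}
Deciding whether a graph is box-perfect is coNP-complete.  This holds
even for weakly chordal graphs $G$ that have a clique $K$ such that
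every component of $G-K$ has at most two vertices.
\end{theorem}

So, unless $\mathrm{NP}=\mathrm{coNP}$, no answer to the problem of
Cameron and Edmonds can provide certificates of box-perfection that are
checkable in polynomial time.  If ``two'' is replaced by ``one'' in the
theorem we obtain the split graphs, for which the problem is polynomial.
A consequence for the Greene--Kleitman relation is given in
Section~\ref{s:col}.

One step of the proof resembles the work of de Figueiredo,
Maffray and Villela Maciel~\cite{FMV} on bull-reducible Berge graphs,
which builds on~\cite{FMP}.  They allow an obstruction, the bull, to be
present, and draw structure from the fact that two copies of it cannot
overlap.  In their main case this structure is a partition into odd and
even boxes.  It leads to a transitive orientation, in which edges go
from odd to even and follow the inclusion of neighbourhoods inside a
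box.  (Their word ``box'' is unrelated to box-TDI systems.)  We do not
use their theorem.  Our argument concerns the cliques that are
tight at a given point.  We arrange that certain pairs of triangles
cannot both be tight unless one of the two equations is redundant.  The
remaining tight cliques are then labelled odd and even and oriented by
the same two rules.

\medskip

A \emph{coupled graph} is a simple graph $H$ on at least three vertices,
given with some pairs of edges called \emph{couples}, such that no edge
is in two couples.  A set of edges, or a cycle, is \emph{free} if it
does not contain both edges of a couple.  From $H$ we build a graph
$G(H)$ as follows.  Make the set $K=V(H)$ into a clique.  For each edge
$e$ of $H$ add a vertex $t_e$ that sees the two ends of $e$ and misses
the rest of $K$.  Finally, let $t_e$ see $t_f$ if and only if $\{e,f\}$
is a couple.

\begin{theorem}\label{char}
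Let $H$ be a coupled graph.  Then $G(H)$ is box-perfect if and only if
every free set of edges of $H$ is the union of two matchings.
\end{theorem}

\begin{lemma}\label{lem:wc}
For every coupled graph $H$, the graph $G(H)$ is weakly chordal.
\end{lemma}

\begin{lemma}\label{lem:sat}
Given an instance $\varphi$ of {\sc 3-Sat}, one can build in polynomial
time a coupled graph $H$ such that no free set contains three edges with
a common end, and $H$ has a free odd cycle if and only if $\varphi$ is
satisfiable.
\end{lemma}

\begin{lemma}\label{lem:conp}
The recognition of box-perfect graphs is in coNP.
\end{lemma}

The three lemmas are proved in Section~\ref{s:lem}, and
Theorem~\ref{char} in Section~\ref{s:to}.  Together they give the main
result.

\medskip

{\it Proof of Theorem~\ref{main}.}  Membership in coNP is
Lemma~\ref{lem:conp}.  Given $\varphi$, take $H$ as in
Lemma~\ref{lem:sat}.  Every free set forms a graph of maximum degree at
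most two, so it is the union of two matchings unless it contains an odd
cycle.  By Theorem~\ref{char}, $G(H)$ is box-perfect if and only if
$\varphi$ is unsatisfiable.  The graph $G(H)$ is weakly chordal by
Lemma~\ref{lem:wc}, and the components of $G(H)-K$ have at most two
vertices because the couples are disjoint.  $\Box$

%%%%%%%%
\section{Some lemmas}
\label{s:lem}

\emph{Proof of Lemma~\ref{lem:wc}.}  The graph $G(H)-K$ has maximum
degree at most one.  A hole meets $K$ in at most two vertices, which are
consecutive, so it would have three consecutive vertices outside $K$.
Hence there is no hole, and no antihole on five vertices.  An antihole
on six vertices consists of two triangles joined by a matching.  After
the deletion of a clique it still contains a triangle or a cycle of
length four, so it does not occur either.  In a longer antihole all
degrees are at least four.  Vertices outside $K$ have degree at most
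three in $G(H)$, so such an antihole would lie in the clique $K$, which
is impossible.  $\Box$

\medskip

The next proof adapts the reduction of Gabow, Maheshwari and
Osterweil~\cite{GMO} for paths that avoid forbidden pairs.

\medskip

\noindent\emph{Proof of Lemma~\ref{lem:sat}.}  Let $\varphi$ have
$m\ge1$ clauses, each with three literals.  Define a digraph $D$ with
vertices $p_i,q_i,r_i,s_i$ ($i=1,\ldots,m$, subscripts modulo $m$).  For
each $i$ it has the arcs $p_iq_i$, $r_is_i$ and $s_ip_{i+1}$, and three
\emph{literal arcs}: one from $p_i$ to $s_i$ and two parallel ones from
$q_i$ to $r_i$.  These three arcs stand for the three literals of the
$i$-th clause.  Each of $p_i,q_i$ has one entering and two leaving arcs,
and each of $r_i,s_i$ has two entering arcs and one leaving arc.  A
directed cycle of $D$ uses all the arcs $s_ip_{i+1}$ and exactly one
literal arc for each $i$, and every such choice of literal arcs occurs.

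Obtain $H$ by replacing the arc $s_mp_1$ with a path of length $6m+1$,
and every other arc with a path of length $6m$.  Form couples of three
kinds:
\begin{itemize}
\item
At each of $p_i,q_i$, couple the first edges of the two leaving paths.
\item
At each of $r_i,s_i$, couple the last edges of the two entering paths.
\item
For any two literal arcs that stand for complementary literals, couple
an inner edge of one path with an inner edge of the other.
\end{itemize}
There are $3m$ literal arcs, and each of their paths has $6m-2\ge 3m$
inner edges, so the couples can be chosen disjoint.  Every vertex of $H$
has degree two or three, and each vertex of degree three is incident
with both edges of a couple.  So no free set has three edges with a
common end.

A cycle of $H$ is a union of paths that replace arcs.  It contains no
couple of the first two kinds exactly when it uses one entering and one
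leaving arc at each vertex of $D$ that it visits, that is, when it comes
from a directed cycle of $D$.  Such a cycle is odd, since it uses the
only path of odd length.  It contains no couple of the third kind
exactly when no two of its literals are complementary.  Thus a free odd
cycle exists if and only if one can choose a literal in each clause with
no two complementary, which means that $\varphi$ is satisfiable.  $\Box$

\medskip

We now turn to linear programming.  Write $\one_S$ for the incidence
vector of a set $S$, and $\one_v$ for $\one_{\{v\}}$.  Let $P(G)$ be the
polytope defined by the clique system of $G$.  Given $x\in P(G)$, a
clique $Q$ is \emph{tight} if $x(Q)=1$.  Let $R(x)$ consist of the
vectors $\one_Q$ for the tight maximal cliques $Q$ and the vectors
$-\one_v$ for the vertices with $x_v=0$.  Let $L(x)$ be the linear span
of $R(x)$.

Suppose that moreover $l\le x\le u$.  A \emph{representation} of a
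vector $w$ at $x$ is an expression
\[
w=\sum_{r\in R(x)}y_r\,r+d,
\]
where all $y_r\ge0$, and $d_v>0$ only if $x_v=u_v$, and $d_v<0$ only if
$x_v=l_v$.  By complementary slackness, $x$ maximizes $w$ over
$P(G)\cap[l,u]$ if and only if $w$ has a representation at $x$.  When
this holds and $w$ is integral, the dual has an integral optimal
solution if and only if some representation has all $y_r$ integral.

A linear space is \emph{regular} if it is the row space of a totally
unimodular matrix.  Let $M$ be a matrix whose rows are a basis of a
non-zero space $L$.  Then $L$ is regular if and only if all non-zero
maximal minors of $M$ have the same absolute value.  Indeed, this
condition does not depend on the basis, it holds when $M$ is totally
unimodular, and it implies that $M_0^{-1}M$ is totally unimodular for
any non-singular maximal square submatrix $M_0$.

The following criterion is a special case of the results of Chervet,
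Grappe and Robert~\cite{CGR}.  We include a proof for completeness.

\begin{lemma}[\cite{CGR}]\label{lem:reg}
A perfect graph $G$ is box-perfect if and only if $L(x)$ is regular for
every $x\in P(G)$.
\end{lemma}
\emph{Proof.}  First suppose that all the spaces $L(x)$ are regular.
Let $w$ be integral and let $x$ maximize $w$ over $P(G)\cap[l,u]$.  Take
a representation $w=c+d$, where $c$ is in the cone $N$ generated by
$R(x)$.  Let $c'$ be a vertex of the non-empty polytope
\[
B=\{z\in N: \lfloor c\rfloor\le z\le\lceil c\rceil\}.
\]
\begin{claim}\label{cint}
The vector $c'$ is integral.
\end{claim}
For let $N'$ be the face of $N$ that has $c'$ in its relative interior.
There is a vector $h$ such that $rh\le0$ for all $r\in R(x)$, and $N'$
is generated by those $r$ with $rh=0$.  For small $\varepsilon>0$ the
point $x'=x+\varepsilon h$ is in $P(G)$, and $R(x')$ consists of exactly
these vectors $r$.  So the span of $N'$ is $L(x')$.  We may assume that
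it is not zero, and take a totally unimodular matrix $M$ whose rows are
a basis of it.

Let $J=\{v: c'_v\in\mathbb Z\}$.  If $z\in L(x')$ vanishes on $J$, then
$c'\pm\delta z\in B$ for small $\delta$, and so $z=0$.  Hence $M$ has a
non-singular maximal square submatrix $M_0$ whose columns are in $J$.
Write $c'=\lambda M$.  Since $\lambda M_0$ is integral and
$\det M_0=\pm1$, the vector $\lambda$ is integral.  This
proves~(\ref{cint}).

\medskip

Since $c'\in N$, the point $x$ maximizes $c'$ over $P(G)$.  The clique
system is TDI, so $c'$ is a non-negative integral combination of $R(x)$.
Put $d'=w-c'$.  As $w_v$ is an integer and
$\lfloor c_v\rfloor\le c'_v\le\lceil c_v\rceil$, we see that $d'_v>0$
implies $d_v>0$, and $d'_v<0$ implies $d_v<0$.  So $w=c'+d'$ gives an
integral representation, and $G$ is box-perfect.

Conversely, let $G$ be box-perfect and $x\in P(G)$ with $L(x)\ne0$.  The
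set $R(x)$ depends only on the smallest face that contains $x$, so we
may assume that $x$ is rational.  Let the rows of $M$ be a basis of
$L(x)$, and let $M_0$ be a non-singular maximal square submatrix, with
column set $J$.
\begin{claim}\label{zint}
Every vector $z\in L(x)$ that is integral on $J$ is integral.
\end{claim}
For after adding a large integral multiple of $\sum_{r\in R(x)}r$, we
may assume that $z$ is in the cone generated by $R(x)$.  Put
$l_v=u_v=x_v$ for $v\notin J$, and $l_v=-1$, $u_v=2$ for $v\in J$.  Let
$w$ be equal to $z$ on $J$ and to $0$ elsewhere.  Then $w$ is integral
and $w=z+(w-z)$ gives a representation at $x$.  Since $G$ is
box-perfect, we have $w=z'+d$, where $z'$ is an integral combination of
$R(x)$ and $d$ vanishes on $J$.  Now $z-z'$ is in $L(x)$ and vanishes on
$J$, so $z=z'$.  This proves~(\ref{zint}).

\medskip

By (\ref{zint}), the matrix $M_0^{-1}M$ is integral.  So
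$\det M_1/\det M_0$ is an integer for any two non-singular maximal
square submatrices $M_0,M_1$.  By symmetry it is $\pm1$, and $L(x)$ is
regular.  $\Box$

\medskip

\noindent\emph{Proof of Lemma~\ref{lem:conp}.}  Let $G$ have $n$
vertices.  We accept as a certificate that $G$ is not box-perfect an odd
hole, an odd antihole, or the following data:
\begin{itemize}
\item
$k$ inequalities of the clique system whose left-hand sides form a
matrix $M$ of rank $k$;
\item
$n-k+1$ stable sets whose incidence vectors are affinely independent and
satisfy these inequalities with equality;
\item
two non-singular $k\times k$ submatrices of $M$ whose determinants
differ in absolute value.
\end{itemize}
All this can be checked in polynomial time.  Given such data, let $x$ be
the average of the $n-k+1$ vectors.  An inequality that is tight at $x$
is tight at each of them, so $\dim L(x)\le k$.  Hence $L(x)$ is the row
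space of $M$, which is not regular.  So either $G$ is imperfect or
Lemma~\ref{lem:reg} applies, and in both cases $G$ is not box-perfect.

Conversely, suppose that $G$ is not box-perfect.  If $G$ is imperfect,
it has an odd hole or an odd antihole~\cite{CRST}.  Otherwise some
$L(x)$, say of dimension $k$, is not regular.  Choose a basis of it in
$R(x)$.  The smallest face of $P(G)$ that contains $x$ has dimension
$n-k$, and its vertices are incidence vectors of stable sets.  This
gives the required data.  $\Box$

%%%%%%%%
\section{Transitive orientations}
\label{s:to}

Let $\mathcal S$ be a finite family of subsets of a finite set $K$,
possibly with repetitions.  We say that $\mathcal S$ has a \emph{box
labelling} if its members can be labelled so that:
{\it
\begin{enumerate}
\item[(i)] Each member is either odd or even.
\item[(ii)] Two members with the same label are disjoint, or one
contains the other.
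\end{enumerate}}
Thus $\mathcal S$ is the union of two laminar families, and the next
lemma is due to Edmonds~\cite{edm}.  We derive it from the analogues of
Rules $0$ and $S$ of~\cite{FMV}.

\begin{lemma}[\cite{edm}]\label{lem:box}
If $\mathcal S$ has a box labelling, then the matrix with rows $\one_S$
($S\in\mathcal S$) is totally unimodular.
\end{lemma}
\emph{Proof.}  By the criterion of Ghouila-Houri~\cite{gho}, a matrix is
totally unimodular if every set of its rows can be given signs so that
the signed sum has all its entries in $\{0,1,-1\}$.  Subfamilies inherit
the labelling, so it suffices to find signs for $\mathcal S$ itself.
Discard the empty members, and break ties between equal members by a
fixed order.  Orient the intersection graph of $\mathcal S$ as follows:
\begin{itemize}
\item
Rule $0$: An edge between an odd and an even member goes from the odd
one to the even one.
\item
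Rule $S$: An edge between two odd members goes from the larger to the
smaller.  Between two even members it goes from the smaller to the
larger.
\end{itemize}
Give an odd member of in-degree $i$ the sign $(-1)^i$, and an even
member of out-degree $j$ the sign $(-1)^{j+1}$.

The members that contain a given element $v$ form a transitive
tournament
\[
S_1\rightarrow\cdots\rightarrow S_p\rightarrow
S'_q\rightarrow\cdots\rightarrow S'_1,
\]
where the $S_i$ are odd and the $S'_j$ are even.  Every in-neighbour of
$S_i$ contains $S_i$, and hence $v$, so $S_i$ has in-degree $i-1$.
Likewise $S'_j$ has out-degree $j-1$.  So in the column of $v$ the odd
members contribute $0$ or $1$, and the even members contribute $0$ or
$-1$.  $\Box$

\subsection*{Proof of Theorem~\ref{char}}

Put $G=G(H)$, and view each edge of $H$ as a two-element subset of $K$.
The maximal cliques of $G$ are $K$, the triangles
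\[
T_e=\{t_e\}\cup e \qquad (e\in E(H)),
\]
and the cliques
\[
C_{ef}=\{t_e,t_f\}\cup(e\cap f)\qquad (\{e,f\}\mbox{ a couple}).
\]
We treat the two implications as parts (I) and (II).

\medskip

(I) {\it Suppose that every free set is the union of two matchings.}
The graph $G$ is perfect by Lemma~\ref{lem:wc}.  Fix $x\in P(G)$.  By
Lemma~\ref{lem:reg}, it suffices to show that $L(x)$ is regular.

\begin{claim}\label{two}
Let $\{e,f\}$ be a couple such that $T_e$ and $T_f$ are both tight.
Then $K$ and $C_{ef}$ are tight and $x$ vanishes on $Z=K-(e\cup f)$.
Moreover, $\one_{T_f}$ is a linear combination of $\one_{T_e}$,
$\one_K$, $\one_{C_{ef}}$ and the vectors $\one_v$ with $v\in Z$.
\end{claim}
For we have the identity
\[
\one_{T_e}+\one_{T_f}+\one_Z=\one_K+\one_{C_{ef}}.
\]
Indeed, each side counts twice a vertex of $e\cap f$, and once each of
$t_e$, $t_f$ and the other vertices of $K$.  Applying it to $x$ gives
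$2+x(Z)=x(K)+x(C_{ef})\le2$.  So $x(Z)=0$ and $x(K)=x(C_{ef})=1$.  The
last assertion is the identity itself.  This proves~(\ref{two}).

\medskip

Take the set of edges $e$ such that $T_e$ is tight, and remove one edge
from each couple that it contains.  Call $F$ the resulting free set.  By
(\ref{two}), the removed triangles are redundant, so $L(x)$ is spanned
by the following rows:
\begin{enumerate}
\item[(a)] $\one_v$, for each vertex $v$ with $x_v=0$;
\item[(b)] $\one_K$, if $K$ is tight;
\item[(c)] $\one_{T_e}=\one_e+\one_{t_e}$, for each $e\in F$;
\item[(d)] $\one_{T_e}-\one_{C_{ef}}=\one_{e-f}-\one_{t_f}$, for each
couple $\{e,f\}$ such that $C_{ef}$ is tight and $e\in F$;
\item[(e)] $\one_{C_{ef}}=\one_{e\cap f}+\one_{t_e}+\one_{t_f}$, for
each couple $\{e,f\}$ such that $C_{ef}$ is tight and $e,f\notin F$.
\end{enumerate}
Let $M$ be the matrix formed by the rows (b)--(e).

\begin{claim}\label{onk}
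The submatrix of $M$ formed by the columns in $K$ is totally unimodular.
\end{claim}
For its rows are the incidence vectors of the sets $K$, $e$, $e-f$ and
$e\cap f$ that appear in (b)--(e).  Partition $F$ into two matchings,
and label the edges of the first odd and those of the second even.
Give each set $e-f$ the label of $e$.  Label $K$ and the sets $e\cap f$
odd.  The set $K$, and any set with at most one element, satisfies (ii)
with every other set.  Each remaining set is an edge of $F$ and carries
the label of that edge, and two such sets with the same label are equal
or disjoint.  So this is a box labelling, and (\ref{onk}) follows from
Lemma~\ref{lem:box}.

\begin{claim}\label{offk}
Each column $t_e$ of $M$ has at most one non-zero entry, which is
$\pm1$.
\end{claim}
This is clear if $e$ is in no couple.  Consider a couple $\{e,f\}$.  If
it meets $F$, say $e\in F$, then $f\notin F$.  In this case $t_e$ occurs
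only in its row (c), and $t_f$ occurs at most in the row (d) of this
couple.  If the couple does not meet $F$, then $t_e$ and $t_f$ occur at
most in its row (e).  This proves~(\ref{offk}).

\medskip

Total unimodularity is preserved by the addition of a row or a column
with at most one non-zero entry, equal to $\pm1$.  By (\ref{onk}) and
(\ref{offk}), $M$ is totally unimodular, and it remains so when the rows
(a) are added.  Hence $L(x)$ is regular.

\medskip

(II) {\it Now suppose that some free set is not the union of two
matchings.}  Then it has a subset $F$ that is the edge set of an odd
cycle, or consists of three edges with a common end.  These
configurations give split graphs that are known not to be box-perfect
(see~\cite{cam89,DZZ}), and we verify directly that $G$ is not.

In each case we choose an odd integer $m$, and put an upper bound $1$ on
all vertices, a lower bound in $\frac1m\mathbb Z$ on the vertices $t_e$
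($e\in F$), and a lower bound $0$ on the others.  Every integral dual
solution then has its value in $\frac1m\mathbb Z$.  So it suffices to
find an integral objective whose maximum is half an odd integer.  Since
$F$ is free, the vertices $t_e$ ($e\in F$) are pairwise non-adjacent.
Hence a non-negative vector supported on $K\cup\{t_e:e\in F\}$ is in
$P(G)$ as soon as it satisfies the inequalities of $K$ and of $T_e$
($e\in F$).

{\it Case 1: $F$ is the edge set of an odd cycle.}  Let $m$ be its
length and $U$ its vertex set.  Take the lower bound $1-\frac1m$, and
maximize $x(U)$.  A feasible $x$ has $x(e)\le\frac1m$ for each $e\in F$,
and the sum of these inequalities is $2x(U)\le1$.  The point with value
$\frac1{2m}$ on $U$, value $1-\frac1m$ on the vertices $t_e$ ($e\in F$),
and value $0$ elsewhere is feasible.  So the maximum is $\frac12$.

{\it Case 2: $F=\{va,vb,vc\}$.}  Take $m=3$ and the lower bound
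$\frac13$, and maximize $2x_v+x_a+x_b+x_c$.  A feasible $x$ has
$x(e)\le\frac23$ for each $e\in F$, and $x_v+x_a+x_b+x_c\le1$.  The sum
of these four inequalities is $2(2x_v+x_a+x_b+x_c)\le3$.  The point with
$x_v=\frac12$, $x_a=x_b=x_c=\frac16$, value $\frac13$ on the vertices
$t_e$ ($e\in F$), and value $0$ elsewhere is feasible.  So the maximum
is $\frac32$.

In both cases $G$ is not box-perfect, and Theorem~\ref{char} is proved.
$\Box$

%%%%%%%%
\section{Partial colourings}
\label{s:col}

We end with the min-max relation that motivated box-perfection.  For an
integer $q\ge1$, let $\alpha_q(G)$ be the largest number of vertices in
a $q$-colourable induced subgraph of $G$.  Let $\theta_q(G)$ be the
minimum of $\sum_i\min\{q,|Q_i|\}$ over all partitions of $V(G)$ into
cliques $Q_i$.  Clearly $\alpha_q(G)\le\theta_q(G)$.  Following
Lov\'asz (see~\cite{cam89}), call $G$ \emph{$q$-perfect} if equality
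holds in every induced subgraph.  The $1$-perfect graphs are the perfect
graphs, and the theorem of Greene and Kleitman~\cite{GK} says that a
transitively orientable graph is $q$-perfect for every $q$.

\begin{theorem}\label{gk}
It is coNP-hard to decide whether a weakly chordal graph is $q$-perfect
for every $q$.  The same holds for a single value of $q$ that is part of
the input.
\end{theorem}
\emph{Proof.}  Given $\varphi$, let $H$ be as in Lemma~\ref{lem:sat},
and put $G=G(H)$ and $n=|K|$.  Obtain $G'$ from $G$ by substituting a
clique of size $n-1$ for each vertex $t_e$.  No hole or antihole has two
vertices with the same closed neighbourhood, so $G'$ is weakly chordal.

Suppose that $\varphi$ is satisfiable, so that $H$ has a free cycle of
odd length $m\le n$.  Let $X$ be the subgraph of $G'$ induced by the
vertices of this cycle and the cliques that correspond to its edges.
Then $X$ has exactly $m$ cliques with more than $n$ vertices.  They come
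from the triangles $T_e$ and have $n+1$ vertices each.  Each vertex lies
in at most two of them, so $\alpha_n(X)\le|V(X)|-\frac{m+1}2$.  At most
$\frac{m-1}2$ of them are pairwise disjoint, so
$\theta_n(X)\ge|V(X)|-\frac{m-1}2$.  Thus $G'$ is not $n$-perfect.

Suppose that $\varphi$ is unsatisfiable, so that $G$ is box-perfect.
Let $q\ge1$, and let $X$ be an induced subgraph of $G'$, with $a_v\ge0$
copies of each vertex $v$ of $G$.  Add the bounds $0\le x\le a/q$ to the
clique system of $G$, and multiply all right-hand sides by $q$.  This
shows that the system
\[
x(Q)\le q\quad(Q\mbox{ a maximal clique of }G),\qquad 0\le x\le a
\]
is TDI.  Its right-hand side is integral, so it defines an integral
polytope~\cite{EG}.  Hence the maximum $\mu$ of $x(V(G))$ is attained by
integral primal and dual solutions.

The primal solution selects $\mu$ vertices of $X$ that contain no clique
of size $q+1$.  As $X$ is perfect, $\alpha_q(X)\ge\mu$.  The dual
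solution covers $V(G)$ by cliques, of cost $q$ each, and single vertices
$v$, of cost $a_v$ each, with total cost $\mu$.  Replacing vertices by
their sets of copies and removing overlaps gives a partition of $V(X)$
into cliques, which shows that $\theta_q(X)\le\mu$.  Thus $G'$ is
$q$-perfect for every $q$.  $\Box$

\subsection*{The matrix case}

The maximal cliques of $G(H)$ were listed in Section~\ref{s:to}, and
there are polynomially many of them.  So the hardness in
Theorem~\ref{main} does not come from the size of the clique system.
The same reduction shows that it is coNP-hard to decide whether an
explicitly given system $Ax\le\one$, $x\ge0$ is box-TDI, even when it is
known to be TDI and $A$ is a $0/1$ matrix in which all rows but one have
at most three non-zero entries.

\end{document}
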